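\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\set}[2]{\{#1 \colon #2\}}
\newcommand{\seq}[2]{\langle #1 \colon #2\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\non}{\mathrm{non}(\mathcal{M})}

\begin{document}

\title{$P$-points without $P$-set minimal right ideals}
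\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal right ideal of $(\beta\N,+)$ that is a $P$-set gives rise to a $P$-point, and such ideals are known to exist if $\dom=\cont$. We show that they exist whenever there is a pathway. This strictly weaker hypothesis holds, for example, after adding fewer than $\aleph_\w$ random reals to a model of CH. We then show that the hypothesis cannot be weakened to the existence of a $P$-point: it is consistent that there are selective ultrafilters and yet no minimal right ideal is a $P$-set. This answers a question of Brian. The key is a theorem of ZFC: if $\dom<\non$, then every such ideal has a non-rapid $P$-point as a finite-to-one image.
\end{abstract}

\maketitle

\section{Introduction}

The minimal right ideals of $\beta\N$ are the minimal subsystems of the shift map, and they correspond to the maximal filters of thick sets. Brian \cite{Brn} used this correspondence to prove that one of them is a $P$-set if $\mathfrak t=\cont$. Brian and Verner \cite{BV} weakened the hypothesis to $\dom=\cont$, which is the best previous result known to us. In the other direction, Brian showed that such an ideal yields a $P$-point, so some hypothesis is needed. He asked whether there can be a $P$-point when no minimal right ideal is a $P$-set \cite[Question 4.4]{Brn}.

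Our main result is that there can. Even a selective ultrafilter generated by $\aleph_1$ sets does not guarantee that some minimal right ideal is a $P$-set. We also extend the existence theorem beyond $\dom=\cont$.

In Section~\ref{sec:pathways}, we obtain a $P$-set minimal right ideal from a pathway, a device introduced by P.~E.~Cohen \cite{Coh} to construct $P$-points. This recovers the theorem of Brian and Verner. It also applies in models where $\dom=\aleph_1$ and $\cont$ is arbitrarily large and, by work of Dow and Guzm\'an \cite{DG}, in the usual random model.

In Section~\ref{sec:obstruction}, we find an obstruction that separates these ideals from $P$-points. If $\dom<\non$ and every $P$-point is rapid, then no minimal right ideal is a $P$-set.

In Sections~\ref{sec:forcing} and~\ref{sec:model}, we force these two hypotheses while preserving every selective ultrafilter of the ground model. We use a variant of a forcing from Shelah's model with a unique $P$-point \cite{Sh}, together with a fat tree forcing.

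\section{Notation and preliminaries}

\subsection*{Ultrafilters}
Let $\N=\{0,1,2,\dots\}$. All filters on $\N$ are proper and contain the cofinite sets. A \textbf{$P$-filter} is a filter that contains a pseudo-intersection for each of its countable subfamilies, and a \textbf{$P$-point} is an ultrafilter that is a $P$-filter. For $f\colon\N\to\N$, write $f(\F)=\set{A}{f^{-1}(A)\in\F}$. Two ultrafilters are \textbf{isomorphic} if a permutation of $\N$ carries one to the other. If $f$ is one-to-one on a member of an ultrafilter $\U$, then $f(\U)$ is isomorphic to $\U$.

An ultrafilter $\U$ is \textbf{selective} if every function on $\N$ is constant or one-to-one on a member of $\U$. Equivalently, $\U$ is a $P$-point and, for each partition of $\N$ into finite intervals, some member of $\U$ meets each interval at most once. It is \textbf{rapid} if for each $g\in\N^\N$ there is $B\in\U$ with $|B\cap[0,g(k))|\le k$ for all $k$. Selective ultrafilters are rapid.

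In round $k$ of the \textbf{$P$-point game} for $\W$, player I plays $X_k\in\W$ and player II answers with a finite $w_k\sub X_k$; II wins if $\bigcup_kw_k\in\W$. The \textbf{selective game} is the same, except that each $w_k$ must be a singleton. By results of Galvin and Shelah, I has no winning strategy in the first game if $\W$ is a $P$-point, and none in the second if $\W$ is selective (see \cite[Chapter 4]{BJ} or \cite[Chapter VI]{Sh}).

\subsection*{Two small cardinals}
We say that $g$ \textbf{dominates} $f$ if $f(n)\le g(n)$ for all but finitely many $n$, and $\dom$ is the least size of a dominating family. The least size of a non-meager set of reals is $\non$. We use Bartoszy\'nski's characterization of this cardinal \cite[Section 2.4]{BJ}: $\kappa<\non$ if and only if, for every family of $\kappa$ functions in $\N^\N$, some function is \textbf{eventually different} from all of them, that is, agrees with each only finitely often.

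\subsection*{$\beta\N$ and thick sets}
We follow the convention of \cite{Brn} for addition in $\beta\N$; our right ideals are called left ideals in \cite{BV}. Minimal right ideals are closed subsets of $\N^*$. The nonempty closed subsets of $\N^*$ are the sets $\F^*=\set{p\in\N^*}{\F\sub p}$ for filters $\F$, and $\F^*$ is a \textbf{$P$-set} exactly when $\F$ is a $P$-filter.

A set is \textbf{thick} if it contains arbitrarily long intervals. A \textbf{$\Theta$-ultrafilter} is a filter that is maximal among filters of thick sets. Such a filter $\F$ contains $A$ if and only if $A\cap R$ is thick for every $R\in\F$.

\begin{proposition}[{\cite[Lemma 3.2]{Brn}}]\label{prop:dual}
The minimal right ideals are exactly the sets $\F^*$ for which $\F$ is a $\Theta$-ultrafilter.
\end{proposition}

The next lemma is also due to Brian \cite[Lemmas 4.1 and 4.2]{Brn}.

\begin{lemma}\label{lem:projection}
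Let $\F$ be both a $\Theta$-ultrafilter and a $P$-filter. If the fibers of $f\colon\N\to\N$ are finite intervals whose lengths tend to infinity, then $f(\F)$ is a $P$-point.
\end{lemma}
\begin{proof}
If neither $f^{-1}(A)$ nor its complement is in $\F$, there are $R\in\F$ and $k$ such that neither $R\cap f^{-1}(A)$ nor $R\setminus f^{-1}(A)$ contains $k$ consecutive numbers. This is impossible, since any long enough interval in $R$ contains $k$ consecutive numbers from a single fiber. So $f(\F)$ is an ultrafilter. If $B\in\F$ is a pseudo-intersection of the sets $f^{-1}(A_n)$, then $f[B]\in f(\F)$ is a pseudo-intersection of the $A_n$.
\end{proof}

\section{$\Theta$-ultrafilters from pathways}\label{sec:pathways}

A \textbf{Turing ideal} is a nonempty $\A\sub\N^\N$ that contains every function computable from finitely many of its members. We code subsets of $\N$, and sequences of them, by elements of $\N^\N$. A \textbf{pathway} is an increasing sequence $\seq{\A_\alpha}{\alpha<\kappa}$ of Turing ideals, none of which is a dominating family, whose union is $\N^\N$. Up to inessential details this is Cohen's definition \cite{Coh}; see also \cite{FB}. The following proof adapts his construction of a $P$-point.

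\begin{theorem}\label{thm:pathway}
If there is a pathway, then some minimal right ideal is a $P$-set.
\end{theorem}
\begin{proof}
Passing to a cofinal subsequence, we may assume that each $\A_{\alpha+1}$ contains a strictly increasing $g_\alpha$ that no member of $\A_\alpha$ dominates. For a decreasing sequence $X=\seq{X_n}{n\in\N}$ of subsets of $\N$, put
$$X^\alpha=\bigcup_{n\in\N}\bigl(X_n\cap[0,g_\alpha(n)]\bigr).$$
This is a pseudo-intersection of the $X_n$. If $X$ is constant with value $B$, then $X^\alpha=B$.

We build an increasing sequence $\seq{\F_\alpha}{\alpha<\kappa}$ in which $\F_\alpha$ is maximal among the families of thick sets from $\A_\alpha$ that are closed under finite intersections. Maximality gives $\N\in\F_\alpha$ and
\begin{equation}\label{eq:max}
\text{if $B\in\A_\alpha$ and $B\cap R$ is thick for all $R\in\F_\alpha$, then $B\in\F_\alpha$.}
\end{equation}
At stage $0$ and at limit stages, extend the union of the earlier families by Zorn's Lemma.

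Given $\F_\alpha$, consider all decreasing sequences $X\in\A_\alpha$ of members of $\F_\alpha$. For such an $X$, let $t(n)$ be the least $m$ for which $X_n\cap[0,m]$ contains $n$ consecutive numbers. Then $t\in\A_\alpha$, so $g_\alpha(n)>t(n)$ infinitely often, and $X^\alpha$ is thick. If $X$ and $Y$ are two such sequences, then so is $Z=\seq{X_n\cap Y_n}{n\in\N}$, and $Z^\alpha\sub X^\alpha\cap Y^\alpha$. Thus the finite intersections of the sets $X^\alpha$ are thick members of $\A_{\alpha+1}$, and they include all members of $\F_\alpha$. Extend this family to a maximal one, $\F_{\alpha+1}$.

Let $\F=\bigcup_\alpha\F_\alpha$. By \eqref{eq:max}, $\F$ contains every set that has thick intersection with all its members, so it is a $\Theta$-ultrafilter. Also by \eqref{eq:max}, $\F\cap\A_\alpha=\F_\alpha$. Any decreasing sequence $X$ of members of $\F$ belongs to some $\A_\alpha$. Its terms are then in $\F_\alpha$, and $X^\alpha\in\F$ is a pseudo-intersection of them. Hence $\F$ is a $P$-filter.
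\end{proof}

\begin{corollary}\label{cor:models}
Some minimal right ideal is a $P$-set
\begin{enumerate}
\item if $\dom=\cont$;
\item after adding $\aleph_1$ Cohen reals and then any number of random reals;
\item after adding fewer than $\aleph_\w$ random reals to a model of \emph{CH}.
\end{enumerate}
\end{corollary}
\begin{proof}
We exhibit a pathway in each case.

$(1)$ List $\N^\N$ in order type $\cont$, and let $\A_\alpha$ be the Turing ideal generated by the first $\alpha$ functions. It has size less than $\dom$.

$(2)$ Let $V_\alpha$ be the extension by the first $\alpha$ Cohen reals, and let $r\in2^\lambda$ be generic over $V_{\w_1}$ for the measure algebra. Then $r$ is also generic for the measure algebra over each $V_\alpha$. For $\alpha<\w_1$, put $\A_\alpha=\N^\N\cap V_\alpha[r]$. Every real of $V_{\w_1}[r]$ is a Borel function of countably many coordinates of $r$. The code of the function and the list of coordinates lie in some $V_\alpha$ with $\alpha<\w_1$, so the $\A_\alpha$ cover $\N^\N$. Each member of $\A_\alpha$ is dominated by a function in $V_\alpha$, so none dominates the next Cohen real. (The existence of $P$-points in these models is due to Kunen; see \cite{DG}.)

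$(3)$ Dow and Guzm\'an \cite{DG} prove that these models contain a \emph{multiple $\dom$-pathway}. This provides functions $f_\delta$, $\delta<\w_1$, and a family $\mathcal S$ of countable elementary submodels that covers $\N^\N$ and has the following property, where $\delta(M)=M\cap\w_1$. If $M_0,\dots,M_n\in\mathcal S$ satisfy $\delta(M_0)\le\dots\le\delta(M_n)$, and $y$ is computable from reals $x_i\in M_i$, then $y$ does not dominate $f_{\delta(M_n)}$. (Apply their definition to the Borel relation ``if the $e$th oracle machine computes a total function from $x_0,\dots,x_n$, then this function does not dominate $f$''.) Let $\A_\alpha$ be the Turing ideal generated by the reals of all $M\in\mathcal S$ with $\delta(M)\le\alpha$. If $g$ dominates $f_\delta$ for every $\delta\le\alpha$, then no member of $\A_\alpha$ dominates $g$.
\end{proof}

Part $(1)$ is the theorem of Brian and Verner. Over a model of CH, the models in $(2)$ have $\dom=\aleph_1$ and $\cont$ as large as we like. So the hypothesis of Theorem~\ref{thm:pathway} is strictly weaker than $\dom=\cont$.

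\section{An obstruction to $P$-set right ideals}\label{sec:obstruction}

We need a standard consequence of Bartoszy\'nski's characterization.

\begin{lemma}\label{lem:slalom}
Let $w(k)\ge1$ for all $k$, and let $\mathcal S$ be a family of fewer than $\non$ functions $S$ with $S(k)\sub\N$ and $|S(k)|\le w(k)$. There is $x\in\N^\N$ such that, for each $S\in\mathcal S$, $x(k)\notin S(k)$ for all but finitely many $k$.
\end{lemma}
\begin{proof}
Partition $\N$ into sets $H_k$ of size $w(k)$, and regard the possible values at $k$ as codes for the functions $H_k\to\N$. For each $S$, choose $y_S\in\N^\N$ that agrees with every member of $S(k)$ somewhere on $H_k$, for all $k$. Take $y$ eventually different from every $y_S$, and let $x(k)$ code $y{\restriction}H_k$.
\end{proof}

The idea of the next proof is to cut periodic holes in $\N$. A $\Theta$-ultrafilter must concentrate on the holes, but rapidity lets us place them where it cannot do so uniformly. The argument is reminiscent of Kunen's proof that the random model has no selective ultrafilters \cite{Kun}.

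\begin{theorem}\label{thm:obstruction}
Suppose $\dom<\non$. If the minimal right ideal $\F^*$ is a $P$-set, then there is a finite-to-one $f\colon\N\to\N$ such that $f(\F)$ is a $P$-point that is not rapid.
\end{theorem}
\begin{proof}
Fix a family $D$ of $\dom$ strictly increasing functions such that every function in $\N^\N$ is everywhere strictly below some member of $D$. We may assume that they take positive values. For $h\in D$, put
$$\ell_h(a)=\max\bigl(\{1\}\cup\set{m}{h(m)\le a}\bigr).$$
Starting at $0$, partition $\N$ into consecutive intervals of the form $[a,a+\ell_h(a))$. Let $f_h$ send each number to the left endpoint of its interval. Since $\ell_h$ tends to infinity, $p_h=f_h(\F)$ is a $P$-point by Lemma~\ref{lem:projection}. Suppose, for a contradiction, that every $p_h$ is rapid.

For $h,q\in D$, we claim that some $B_{h,q}\in p_h$ meets at most $k+1$ residue classes modulo $q(k)$, for every $k$. Indeed, $p_h$ contains one residue class modulo each $q(k)$. Take a pseudo-intersection $B\in p_h$ of these classes, and choose $g(k)$ so that $B\setminus[0,g(k))$ lies in the $k$th class. Rapidity lets us shrink $B$ so that it has at most $k$ points below $g(k)$, which proves the claim. We may assume that $B_{h,q}$ is contained in the range of $f_h$.

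Let $S_{h,q}(k)$ be the set of $r<q(k)$ such that $r\equiv b+i\pmod{q(k)}$ for some $b\in B_{h,q}$ and some $i$ with $|i|\le k$. It has at most $(k+1)(2k+1)$ elements. By Lemma~\ref{lem:slalom}, there is $x\in\N^\N$ such that, for all $h,q\in D$, we have $x(k)\notin S_{h,q}(k)$ for all but finitely many $k$. Now fix $q\in D$ with $x(k)<q(k)$ for all $k$, and put $C_k=x(k)+q(k)\Z$. Then for every $h\in D$ there is $m_h\ge2$ such that
\begin{equation}\label{eq:far}
\mathrm{dist}(b,C_k)>k\quad\text{for all $b\in B_{h,q}$ and all $k\ge m_h$.}
\end{equation}

For $m\in\N$, define
$$E_m=\set{a\in\N}{\mathrm{dist}(a,C_k)>k-m\text{ for all }k\ge m}.$$
For each $k\ge m$, the complement of $E_m$ contains intervals of length $2(k-m)+1$ that recur with period $q(k)$. It therefore has thick intersection with every thick set, and so belongs to $\F$. As $\F$ is a $P$-filter, there is $R\in\F$ with every $R\cap E_m$ finite. Choose $h\in D$ such that $R\cap E_m\sub[0,h(m))$ for all $m$.

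Consider any $b\in B_{h,q}$ for which $m=\ell_h(b)$ is at least $m_h$; this excludes only finitely many $b$. By \eqref{eq:far}, $[b,b+m)\sub E_m$. By the definition of $\ell_h$, $h(m)\le b$. Hence $f_h^{-1}(b)=[b,b+m)$ is disjoint from $R$. It follows that $R\cap f_h^{-1}(B_{h,q})$ is finite. But both sets belong to $\F$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:obstruction}
If $\dom<\non$ and every $P$-point is rapid, then no minimal right ideal is a $P$-set.
\end{corollary}

The inequality alone does not suffice. It holds after adding $\aleph_2$ random reals to a model of CH, where Corollary~\ref{cor:models} applies.

\section{Two notions of forcing}\label{sec:forcing}

A forcing is \textbf{bounding} if every function in $\N^\N$ in the extension is dominated by one from the ground model. It \textbf{preserves} an ultrafilter $\U$ if $\U$ generates an ultrafilter in the extension. To show that a forcing is proper and bounding, it suffices to check the following for each countable elementary submodel $M$ of a large $H(\theta)$ that contains it:
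\begin{itemize}
\item[$(\dagger)$] every condition in $M$ has an extension below which, for each dense open $D\in M$, some finite subset of $D\cap M$ is predense.
\end{itemize}

\subsection*{Destroying a $P$-point}
The first forcing is a closed-set version of the tree forcings in \cite[VI.5 and XVIII.4]{Sh}, and the ideas behind its properties are Shelah's. We give complete proofs because we need the $P$-point to remain destroyed in every further bounding extension.

Fix a $P$-point $\W$. Call $Z\sub\N\times\N$ \textbf{large} if each row $Z_i=\set{j}{(i,j)\in Z}$ is in $\W$. A set $K\sub2^{\N\times\N}$ \textbf{shatters} $Z$ if every function $Z\to2$ extends to a member of $K$. Let $\Q(\W)$ consist of the closed sets that shatter a large set, ordered by inclusion.

Let $s\sub\N\times\N$ be finite. For $t\in2^s$, let $[t]$ be the set of extensions of $t$ in $2^{\N\times\N}$. Say that a condition is \textbf{$s$-full} if it shatters $s\cup Z$ for some large $Z$.

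\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If a condition is covered by finitely many closed sets, its intersection with one of them is a condition. In particular, finitely many conditions are predense below their union.
\item If $K$ is $s$-full, then $K\cap[t]$ is a condition for each $t\in2^s$. If sets $K^t\sub[t]$, $t\in2^s$, all shatter $Z$, then their union shatters $s\cup Z$. In particular, a union of conditions $K^t\sub[t]$, one for each $t\in2^s$, is $s$-full.
\item Suppose $K_0\supseteq K_1\supseteq\cdots$ are conditions, $s_0\sub s_1\sub\cdots$ are finite, $K_k$ shatters $s_k$, and $\bigcup_ks_k$ is large. Then $\bigcap_kK_k$ is a condition.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, let the condition shatter the large set $Z$. The projections of the pieces to $2^Z$ are closed and cover it, so one has nonempty interior. That piece shatters a cofinite subset of $Z$. Part $(2)$ follows from the definitions, since large sets are closed under finite intersections and finite changes. For $(3)$, compactness shows that $\bigcap_kK_k$ shatters $\bigcup_ks_k$.
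\end{proof}

By $(1)$, the conditions on which a given coordinate is constant are dense. So a generic filter determines a function $x\colon\N\times\N\to2$.

\begin{lemma}\label{lem:Qproper}
$\Q(\W)$ is proper and bounding.
\end{lemma}
\begin{proof}
Let $K_0\in M$ be a condition, and list the dense open sets in $M$ as $D_0,D_1,\dots$. We describe a strategy for I in the $P$-point game for $\W$. Before round $k$, she has an $s_k$-full condition $K_k\in M$, where $s_0=\emptyset$. For each $t\in2^{s_k}$ she chooses $K^t\le K_k\cap[t]$ in $D_k\cap M$, and she sets $K_{k+1}=\bigcup_tK^t$. This shatters $s_k\cup Z$ for some large $Z$, and she plays $\bigcap_{i\le k}Z_i$. When II answers $w_k$, she sets $s_{k+1}=s_k\cup([0,k]\times w_k)$. Then $K_{k+1}$ is $s_{k+1}$-full.

Some play against this strategy is won by II. For that play, row $i$ of $\bigcup_ks_k$ contains $\bigcup_{k\ge i}w_k\in\W$. By Lemma~\ref{lem:basic}, $\bigcap_kK_k$ is a condition witnessing $(\dagger)$.
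\end{proof}

\begin{lemma}\label{lem:kill}
Let $G$ be $\Q(\W)$-generic over $V$. Let $V'$ be an extension of $V[G]$ in which every function in $\N^\N$ is dominated by one from $V$. Then no $P$-point of $V'$ contains $\W$.
\end{lemma}
\begin{proof}
First work in $V$. Fix $\e<2$, a partition $\seq{H_m}{m\in\N}$ of $\N$ into finite intervals, and $h\in\N^\N$. We claim that densely many conditions force, for some $X\in\W$, that
\begin{equation}\label{eq:kill}
\forall j\in X\ \exists m\ \bigl(j\ge h(m)\text{ and }x(i,j)\ne\e\text{ for all }i\in H_m\bigr).
\end{equation}
Let $K$ shatter the large set $Z$, and take a pseudo-intersection $X\in\W$ of the rows of $Z$. Choose a strictly increasing $h'\ge h$ such that $X\setminus[0,h'(m))\sub Z_i$ for all $i\in H_m$. We may assume $\min X\ge h'(0)$. The set
$$E=\bigcup_mH_m\times\bigl(X\cap[h'(m),h'(m+1))\bigr)$$
is contained in $Z$ and has finite rows. The members of $K$ that equal $1-\e$ on $E$ form a closed set that shatters the large set $Z\setminus E$. This condition forces \eqref{eq:kill}, proving the claim.

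Now suppose that $p\supseteq\W$ is a $P$-point in $V'$. For some $\e<2$, the set $A_i=\set{j}{x(i,j)=\e}$ is in $p$ for infinitely many $i$. By the hypothesis on $V'$, there is a partition $\seq{H_m}{m\in\N}\in V$ into finite intervals, each containing such an $i$. Thus $B_m=\bigcup_{i\in H_m}A_i$ is in $p$ for all $m$. Take a pseudo-intersection $B\in p$ of the $B_m$, and $h\in V$ such that $B\setminus[0,h(m))\sub B_m$ for all $m$. By the claim, some $X\in\W$ satisfies \eqref{eq:kill}. Then $X\cap B=\emptyset$, a contradiction.
\end{proof}

To preserve a selective ultrafilter, we play the two games at once.

\begin{lemma}\label{lem:game}
Let $\U$ be selective and not isomorphic to $\W$. There are pairwise disjoint finite sets $J_n$, possibly empty, with the following properties.
\begin{enumerate}
\item No subset of $\bigcup_nJ_n$ that meets each $J_n$ at most once is in $\W$.
\item Player \emph{I} has no winning strategy in the following game. In round $k$, \emph{I} plays $X_k\in\W$ and $Y_k\in\U$. Then \emph{II} plays finite sets $w_k\sub X_k$ and $v_k\sub Y_k$ such that either $v_k=\emptyset$, or $v_k=\{n\}$ and $w_k\sub J_n$. Player \emph{II} wins if $\bigcup_kw_k\in\W$ and $\bigcup_kv_k\in\U$.
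\end{enumerate}
\end{lemma}
\begin{proof}
Call $\U$ and $\W$ \emph{close} if $\pi(\U)=\pi(\W)$ for some $\pi\colon\N\to\N$ whose fibers are finite intervals. If they are close, fix such a $\pi$ and a set $Y^*\in\U$ on which it is one-to-one. Let $J_n$ be the fiber containing $n$ if $n\in Y^*$, and let $J_n=\emptyset$ otherwise. If $(1)$ failed, $\pi$ would be one-to-one on a member of $\W$, making $\W$ isomorphic to $\pi(\W)=\pi(\U)$ and hence to $\U$. If they are not close, let every $J_n$ be empty, so that $(1)$ is trivial.

For $(2)$, fix a strategy for I. It uses only countably many sets, so there are $X\in\W$ and $Y\in\U$ almost contained in all its moves from $\W$ and $\U$ respectively. Choose $m_0<m_1<\cdots$ with the following property. Whenever II has played at most $m_i$ rounds, using only numbers below $m_i$, the strategy's next move $(X',Y')$ satisfies
$$X\setminus[0,m_{i+1})\sub X'\quad\text{and}\quad Y\setminus[0,m_{i+1})\sub Y'.$$
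This is possible because there are finitely many such positions. In the close case, take each $m_i$ to be the left endpoint of a fiber of $\pi$.

For some $r<3$, the set $\bigcup_k[m_{3k+r},m_{3k+r+1})$ is in neither ultrafilter. Dropping the first $r$ terms, assume $r=0$. Put $P_k=[m_{3k+1},m_{3k+3})$, so that $\bigcup_kP_k\in\U\cap\W$. Provided II plays inside $P_j$ in each round $j<k$, we have $X\cap P_k\sub X_k$ and $Y\cap P_k\sub Y_k$. Shrink $Y$ so that it lies in $\bigcup_kP_k$ and meets each $P_k$ at most once.

In the close case, also arrange $Y\sub Y^*$. Let II play $(X\cap J_n,\{n\})$ if $Y\cap P_k=\{n\}$, and $(\emptyset,\emptyset)$ if $Y\cap P_k=\emptyset$. These moves are legal, since $J_n\sub P_k$ in the first case. He wins because $\bigcup_{n\in Y}J_n=\pi^{-1}(\pi[Y])\in\W$.

If the ultrafilters are not close, there is $C\sub\N$ such that $\bigcup_{k\in C}P_k\in\U$ and $\bigcup_{k\notin C}P_k\in\W$. Then II wins by playing $(\emptyset,Y\cap P_k)$ for $k\in C$ and $(X\cap P_k,\emptyset)$ for $k\notin C$.
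\end{proof}

\begin{lemma}\label{lem:Qpreserves}
$\Q(\W)$ preserves every selective ultrafilter $\U$ that is not isomorphic to $\W$.
\end{lemma}
\begin{proof}
Let $\dot a$ be a name for a function $\N\to2$, and let the $J_n$ be as in Lemma~\ref{lem:game}. Call a condition $L$ \emph{$(k,\e)$-good} if there are $X\in\W$ and $Y\in\U$ such that, for every $n\in Y$, some $\bigl([0,k]\times(X\cap J_n)\bigr)$-full extension of $L$ forces $\dot a(n)=\e$.

\emph{Step 1: for all $L$ and $k$, $L$ is $(k,\e)$-good for some $\e<2$.} Let $L$ shatter the large set $Z$. Put $X=\bigcap_{i\le k}Z_i$ and $C_n=X\cap J_n$. Fix $n$. For each $t\colon[0,k]\times C_n\to2$, choose $L^t\le L\cap[t]$ deciding $\dot a(n)$, and color $t$ with the value decided. Say that $\e$ \emph{covers} $C\sub C_n$ if every function $[0,k]\times C\to2$ extends to some $t$ of color $\e$. In that case, by Lemma~\ref{lem:basic}, a union of some of the $L^t$ is $([0,k]\times C)$-full and forces $\dot a(n)=\e$.

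Suppose that $0$ does not cover $C_n$, and let $C$ be a minimal subset that it does not cover. Some function on $[0,k]\times C$ has only extensions of color $1$, so $1$ covers $C_n\setminus C$. Moreover, $0$ covers every proper subset of $C$. We conclude that for each $n$, either one color covers $C_n$, or there is a partition
$$C_n=C_n^0\cup\{j_n\}\cup C_n^1$$
in which $\e$ covers $C_n^\e$ for both $\e<2$.

If the same color $\e$ covers $C_n$ for $\U$-many $n$, then $L$ is $(k,\e)$-good. Otherwise the second alternative holds for all $n$ in some $Y\in\U$. By Lemma~\ref{lem:game}(1), $\set{j_n}{n\in Y}\notin\W$. So for some $\e$,
$$X^\e=\Bigl(X\setminus\bigcup_{n\in Y}J_n\Bigr)\cup\bigcup_{n\in Y}C_n^\e\in\W.$$
As $X^\e\cap J_n=C_n^\e$ for $n\in Y$, the sets $X^\e$ and $Y$ witness that $L$ is $(k,\e)$-good.

\emph{Step 2: every condition has an extension $K_0$ such that, for some $\e$, all $L\le K_0$ are $(k,\e)$-good for all $k$.} Goodness persists when we weaken the condition or decrease $k$. If the given condition does not work with $\e=0$, it has an extension $K_0$ that is not $(k_0,0)$-good for some $k_0$. By Step 1, every $L\le K_0$ is then $(k,1)$-good for all $k\ge k_0$, and hence for all $k$.

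\emph{Step 3.} Fix such $K_0$ and $\e$. We describe a strategy for I in the game of Lemma~\ref{lem:game}. Before round $k$, she has a condition $K_k\le K_0$ and a finite set $s_k$, with $s_0=\emptyset$, such that $K_k$ shatters $s_k\cup Z$ for some large $Z$. For each $t\in2^{s_k}$, let $X^t$ and $Y^t$ witness that $K_k\cap[t]$ is $(k,\e)$-good. She plays
$$X_k=\bigcap_{i\le k}Z_i\cap\bigcap_tX^t,\qquad Y_k=\bigcap_tY^t.$$
When II answers $(w_k,v_k)$, she sets $s_{k+1}=s_k\cup([0,k]\times w_k)$. If $v_k=\emptyset$, she keeps $K_{k+1}=K_k$. If $v_k=\{n\}$, then $w_k\sub X^t\cap J_n$ for every $t$. So each $K_k\cap[t]$ has a $([0,k]\times w_k)$-full extension forcing $\dot a(n)=\e$, and she lets $K_{k+1}$ be the union of these. In both cases $K_{k+1}$ is $s_{k+1}$-full.

In a play won by II, $\bigcup_ks_k$ is large. Then $\bigcap_kK_k$ is a condition, and it forces $\dot a$ to be constant on $\bigcup_kv_k\in\U$.
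\end{proof}

\subsection*{Adding an eventually different function}
The second forcing is a simple fat tree forcing, in the style of \cite{BJS}. The preservation of selective ultrafilters by forcings of this kind is treated by Ros{\l}anowski and Shelah \cite[Section 6.3]{RS} and by Mej\'ia and Ramos-Garc\'ia \cite{MR}. We include a short proof for the version we use.

Let $\E$ consist of the nonempty trees $T\sub\bigcup_n\prod_{i<n}[0,i]$ without maximal nodes such that, for every $k$, all but finitely many nodes have at least $k$ immediate successors. The order is inclusion. Write $T_t$ for the tree of nodes of $T$ comparable with $t$. A \textbf{$k$-cone at $t$} is a condition $S=S_t$ in which $t$ and all its extensions have at least $k$ immediate successors; here $k\ge1$. We use four observations.
\begin{itemize}
\item For each $k$, $T_t$ is a $k$-cone at $t$ for all but finitely many $t\in T$.
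\item A union of $k$-cones at $k$ distinct immediate successors of $t$ is a $k$-cone at $t$.
\item Finitely many conditions $T^i$ are predense below their union. Indeed, if $S\sub\bigcup_iT^i$, then the Baire category theorem, applied to the branches of $S$, gives $s\in S$ and $i$ with $S_s\sub T^i$.
\item (Fusion) Let $n_1<n_2<\cdots$. Suppose that $T^{k+1}\le T^k$ is a union of $k$-cones, one at each node of $T^k$ of length $n_k$. Then $\bigcap_kT^k$ is a condition.
\end{itemize}

\begin{lemma}\label{lem:nodes}
Let $T\in\E$, $l\ge1$ and $A\sub T$. Suppose that every node with at least $l$ immediate successors in $A$ is in $A$, and that every $S\le T$ has infinitely many nodes in $A$. Then $t\in A$ whenever $T_t$ is an $l$-cone at $t$. In particular, $T\setminus A$ is finite.
\end{lemma}
\begin{proof}
Suppose that $T_t$ is an $l$-cone at $t$ and $t\notin A$. Remove from $T_t$ every extension of $t$ that is in $A$, together with all nodes above it. Each remaining node at or above $t$ loses at most $l-1$ immediate successors. The result is therefore a condition, and it has only finitely many nodes in $A$.
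\end{proof}

\begin{lemma}\label{lem:E}
$\E$ is proper and bounding, adds a function eventually different from all ground model functions, and preserves every selective ultrafilter.
\end{lemma}
\begin{proof}
Let $D$ be dense open, $T\in\E$ and $k\ge1$. Consider the nodes at which $T$ contains a $k$-cone that is a finite union of members of $D$. They satisfy the hypotheses of Lemma~\ref{lem:nodes} with $l=k$, so they include all nodes of any sufficiently large length. A fusion, whose $k$th step is carried out in $M$ and treats the $k$th dense open set of $M$, now gives $(\dagger)$.

Given $y\in\N^\N$ and $T\in\E$, choose $t$ such that $T_t$ is a $2$-cone at $t$. The nodes of $T_t$ that differ from $y$ at every position from $|t|$ onward form a condition. Hence the generic branch is eventually different from $y$.

Finally, let $\U$ be selective and let $\dot a$ name a function $\N\to2$. Call $t$ \emph{$(k,\e)$-good in $T$} if, for $\U$-many $n$, $T$ contains a $k$-cone at $t$ forcing $\dot a(n)=\e$. This persists when we enlarge $T$ or decrease $k$.

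For each $n$, apply Lemma~\ref{lem:nodes} with $l=2k$ to the nodes at which $T$ contains a $k$-cone deciding $\dot a(n)$. The first hypothesis holds because $k$ out of any $2k$ such cones decide the same value. It follows that whenever $T_t$ is a $2k$-cone at $t$, the node $t$ is $(k,\e)$-good in $T$ for some $\e$.

Consequently every condition has an extension $T^1$ such that, for some $\e$, each $S\le T^1$ has infinitely many nodes that are $(k,\e)$-good in $S$, for every $k$. Indeed, if $\e=0$ fails for the given condition, take an extension $T^1$ with only finitely many $(k_0,0)$-good nodes for some $k_0$; then $\e=1$ works. By Lemma~\ref{lem:nodes} with $l=k$, all but finitely many nodes of each $S\le T^1$ are $(k,\e)$-good in $S$.

Player I now has the following strategy in the selective game for $\U$, with rounds numbered from $1$. Given $T^k$, she chooses a length $n_k$, larger than the previous ones, at which all nodes are $(k,\e)$-good in $T^k$. She plays the intersection of the finitely many witnessing members of $\U$. When II answers $\{m_k\}$, she lets $T^{k+1}$ be a union of $k$-cones in $T^k$, one at each of these nodes, each forcing $\dot a(m_k)=\e$. In a play won by II, $\bigcap_kT^k$ forces $\dot a$ to be constant on a member of $\U$.
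\end{proof}

\section{A model with $P$-points and no $P$-set minimal ideals}\label{sec:model}

We use three standard facts about a countable support iteration $\seq{\PP_\alpha,\dot\Q_\alpha}{\alpha<\w_2}$ of proper forcings, with limit $\PP_{\w_2}$.
\begin{itemize}
\item[(I1)] If every iterand is bounding, so is every $\PP_\alpha$, $\alpha\le\w_2$ \cite[Chapter VI]{Sh}.
\item[(I2)] If every iterand preserves the ultrafilter generated by a ground model $P$-point $\U$, then $\U$ generates a $P$-point after forcing with any $\PP_\alpha$, $\alpha\le\w_2$ \cite{BS}.
\item[(I3)] Suppose CH holds and every iterand has size at most $\cont$. For $\alpha<\w_2$, $\PP_\alpha$ has a dense subset of size at most $\aleph_1$ and forces CH, and $\PP_{\w_2}$ has the $\aleph_2$-chain condition. No new reals appear at limit stages of uncountable cofinality \cite[Chapter III]{Sh}.
\end{itemize}

Let $\Sigma=\set{\alpha<\w_2}{\mathrm{cf}(\alpha)=\w_1}$. The hypotheses of the next theorem hold in the constructible universe.

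\begin{theorem}\label{thm:main}
Assume \emph{CH} and $\diamondsuit(\Sigma)$. There is a cardinal-preserving forcing extension in which
\begin{enumerate}
\item every selective ultrafilter of the ground model generates a selective ultrafilter;
\item every $P$-point is selective;
\item $\dom=\aleph_1$ and $\non=\cont=\aleph_2$;
\item no minimal right ideal is a $P$-set.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix sets $A_\alpha\sub\alpha\times\alpha$, $\alpha\in\Sigma$, such that every $A\sub\w_2\times\w_2$ satisfies $A\cap(\alpha\times\alpha)=A_\alpha$ for stationarily many $\alpha\in\Sigma$. We define a countable support iteration of length $\w_2$. Write $G_\alpha$ for the generic filter on $\PP_\alpha$, $V_\alpha=V[G_\alpha]$, and $G=G_{\w_2}$.

Once $\PP_\alpha$ is defined, use the indices $\eta$ with $\w_1\cdot\alpha\le\eta<\w_1\cdot(\alpha+1)$ to list conditions $p_\eta$ forming a dense subset of $\PP_\alpha$, and $\PP_\alpha$-names $\tau_\eta$ forced to enumerate $\mathcal P(\N)\cap V_\alpha$. This is possible by (I3). For $\alpha\in\Sigma$, define in $V_\alpha$
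$$\W_\alpha=\set{\tau_\xi^{G_\alpha}}{(\eta,\xi)\in A_\alpha\text{ for some $\eta$ with }p_\eta\in G_\alpha}.$$
If $\alpha\in\Sigma$ and $\W_\alpha$ is a non-selective $P$-point in $V_\alpha$, let $\Q_\alpha=\Q(\W_\alpha)$. In every other case let $\Q_\alpha=\E$. All iterands are proper, bounding, and of size $\cont$. So the iteration preserves cardinals and is bounding.

$(1)$ Let $\U$ be selective in $V$. If $\U$ generates a $P$-point in $V_\alpha$, this $P$-point is selective. To see this, take a partition into finite intervals in $V_\alpha$. By bounding, there is such a partition in $V$ with the property that each new interval meets at most two old ones. Some member of $\U$ meets each old interval at most once and never meets two consecutive ones. It then meets each new interval at most once.

A selective ultrafilter is not isomorphic to a non-selective one. So by Lemmas~\ref{lem:Qpreserves} and~\ref{lem:E}, each iterand preserves every selective ultrafilter of its ground model. Now $(1)$ follows by induction, using (I2).

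$(2)$ Suppose that $\W=\dot\W^G$ is a non-selective $P$-point in $V[G]$. In $V$, let $A=\set{(\eta,\xi)}{p_\eta\Vdash\tau_\xi\in\dot\W}$. The $p_\eta$ are dense in $\PP_{\w_2}$, and each $V_\beta$ with $\beta<\w_2$ has only $\aleph_1$ reals. Hence in $V[G]$ there is a club of $\alpha<\w_2$ such that $\w_1\cdot\alpha=\alpha$ and
\begin{itemize}
\item if $\xi<\alpha$ and $\tau_\xi^G\in\W$, then $(\eta,\xi)\in A$ for some $\eta<\alpha$ with $p_\eta\in G$;
\item if $\beta<\alpha$, every countable sequence in $V_\beta$ of members of $\W$ has a pseudo-intersection in $\W\cap V_\alpha$;
\item $V_\alpha$ contains a function on $\N$ that is neither constant nor one-to-one on any member of $\W$.
\end{itemize}
By the $\aleph_2$-chain condition, this club contains a club of $V$. So it has a member $\alpha\in\Sigma$ with $A\cap(\alpha\times\alpha)=A_\alpha$. Every real of $V_\alpha$ appears at an earlier stage. The first item therefore gives $\W_\alpha=\W\cap V_\alpha$, and the other two show that this is a non-selective $P$-point of $V_\alpha$. Thus $\Q_\alpha=\Q(\W_\alpha)$. By Lemma~\ref{lem:kill} and (I1), no $P$-point of $V[G]$ contains $\W_\alpha$, a contradiction.

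$(3)$ Bounding and CH give $\dom=\aleph_1$, and (I3) gives $\cont\le\aleph_2$. Any $\aleph_1$ functions in $\N^\N$ lie in some $V_\alpha$ with $\alpha<\w_2$. Since $\Q_{\alpha+1}=\E$, there is a function eventually different from all of them. Hence $\non=\aleph_2$.

$(4)$ Selective ultrafilters are rapid, so this follows from $(2)$, $(3)$ and Corollary~\ref{cor:obstruction}.
\end{proof}

Selective ultrafilters exist under CH, so we have the answer to Brian's question.

\begin{corollary}
It is consistent with \emph{ZFC} that there is a selective ultrafilter generated by $\aleph_1$ sets while no minimal right ideal is a $P$-set.
\end{corollary}

Thus a pathway suffices for a $P$-set minimal right ideal, and a $P$-point does not. We do not have an exact characterization. Our counterexample depends on the inequality $\dom<\non$, and the iteration gives only $\cont=\aleph_2$. This leaves two questions.

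\begin{question}
If $\non\le\dom$ and there is a $P$-point, must some minimal right ideal be a $P$-set?
\end{question}

\begin{question}
Is it consistent with $\cont>\aleph_2$ that there is a $P$-point while no minimal right ideal is a $P$-set?
\end{question}

\end{document}
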